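\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{{\mathbb C}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kw}{{\mathcal W}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[Lemma]{Example}
\newtheorem{remark}[Lemma]{Remark}

\begin{document}
\title{Equisingular Deformations of Surface Singularities\\
with Rational Homology Sphere Link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equisingular ($\mu$--constant) stratum of a plane curve singularity $f$
is smooth, and its codimension can be read off from the resolution.
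We show that this theory does not extend to surface singularities in $\C^3$
whose link is a rational homology sphere, not even to the suspensions
$z^4+f(x,y)$. For such a singularity the stratum can be, up to a smooth
factor, a quadric cone of any rank at least two. It can also have arbitrarily
many irreducible components, with dimensions arbitrarily far apart.
\end{abstract}

\section{Introduction}

Two facts govern the equisingular deformations of a plane curve singularity.
The first is the theorem of Wahl \cite{wahl} that they form a smooth subspace
of the base space of a semi-universal deformation. This subspace is the
stratum where the Milnor number $\mu$ is constant. The second is a formula for
its codimension in terms of the resolution, due to Wall \cite{wall} and Mattei
\cite{mattei}.

Wahl \cite{wahl1} went on to equisingular deformations of normal surface
singularities, and found that they are unobstructed for rational ones.
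De Jong \cite{dj} identified the equisingular deformations of a plane curve
with those of suitable sandwiched surface singularities, and derived the
formula from this. One would like to know for which other surfaces such a
theory exists.

Some restriction is needed, because Luengo \cite{luengo} found surface
singularities in $\C^3$ whose $\mu$--constant stratum is singular. His
examples are superisolated, and the obstruction comes from an equisingular
family of projective plane curves. The customary restriction in surface
singularity theory is that the link be a rational homology sphere, as it is
for rational singularities. There is some reason to expect that it helps here.
A superisolated singularity with irreducible tangent cone has such a link
precisely if the tangent cone is a rational cuspidal curve, see \cite{lmn}.
The rigidity conjecture of Flenner and Zaidenberg \cite{fz} predicts that such
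curves, if their complement is of log general type, have unobstructed
equisingular deformations, see also \cite{flmn}. We know of no earlier example
of a singular $\mu$--constant stratum for a surface singularity in $\C^3$ with
rational homology sphere link.

In this article we show that the restriction does not help. We compute the
stratum for a class of suspensions $z^4+f(x,y)$ of plane curves. The simplest
member is
\[
z^4+y^2(y-2x)(y^6-x^6)^3+x^{28}.
\]
Its link is a rational homology sphere, and its $\mu$--constant stratum
consists of two smooth components crossing each other. Other members give
quadric cones of any higher rank, or strata with as many components as one
likes. The dimensions of the components can differ by an arbitrarily large
amount, so the formula for the codimension is lost together with smoothness.
The precise statement is Theorem \ref{main}.

In the second section we determine all deformations of our singularities with
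constant Milnor number. As in Luengo's work, one first shows that the initial
part of the equation keeps its degree, and then passes to a blowing-up. For
the first step we adapt an idea that Varchenko \cite{var2} used for
quasi-homogeneous singularities. In the third section we turn the resulting
conditions into equations, whose quadratic terms are sums of residues. The
fourth section analyses these equations.

\section{Equisingular Deformations of Suspensions}

Let $F_0\in\C\{x,y,z\}$ define an isolated singularity. In the base space of a
versal deformation we consider the points over which the fibre has a
singularity with Milnor number $\mu(F_0)$. They form an analytic germ
$S(F_0)$, the {\em equisingular stratum}, which we always take with its
reduced structure. A different versal deformation changes $S(F_0)$ only by a
smooth factor, and does not change the codimensions of its components.

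We fix integers $N\ge 1$ and $\rho\ge N+1$, and put
\[
k=N+\rho+2,\qquad d=4k+1,\qquad r=k+\rho+1=2k-N-1 .
\]
We define $m_1,\ldots,m_r$ by
\[
m_i=2\quad(1\le i\le N),\qquad m_i=1\quad(N<i\le\rho),\qquad
m_i=3\quad(\rho<i\le r).
\]
Then $\sum m_i=d\ge 21$. Choose distinct complex numbers
$\bar u_1,\ldots,\bar u_r$, and an integer $M\ge 6N$ which is congruent to $3$
modulo $4$ and not divisible by $3$. From now on
\[
f=\prod_{i=1}^r(y-\bar u_ix)^{m_i}+x^{d+M},\qquad F_0=z^4+f(x,y),
\]
and we write $\vfi_0(u)=\prod(u-\bar u_i)^{m_i}$.

\begin{Theorem}\label{main}
The surface $F_0=0$ has an isolated singularity whose link is a rational
homology sphere.
\begin{enumerate}
\item If $N=1$, then $S(F_0)$ is the product of a smooth germ and the quadric
cone $b_1^2+\cdots+b_\rho^2=0$.
\item If $\rho=N+1$, then $S(F_0)$ has at least $2^N$ irreducible components
of one and the same dimension $n_0$. If moreover $N\ge5$, then it also has a
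component of dimension at least $n_0+N-4$.
\end{enumerate}
\end{Theorem}

We begin with the link.

\begin{Lemma}\label{link}
The curve $f=0$ is reduced, and the link of $F_0$ is a rational homology
sphere.
\end{Lemma}

\begin{proof}
In the chart $y=xu$ of the blowing-up we have $f=x^d(\vfi_0(u)+x^M)$. Near
$\bar u_i$ there is a coordinate $s$ with $\vfi_0=s^{m_i}$, and there the
strict transform is the branch $s^{m_i}+x^M=0$. So $f$ is reduced. Put
$L=d+M$. If $m_i\ge2$, resolving this branch produces a rupture curve of
multiplicity $m_iL$ and an end curve of multiplicity $L$. By A'Campo's formula
\cite{ac} the monodromy of $f$ has characteristic polynomial
\[
(t-1)(t^d-1)^{r-2}\prod_{m_i\ge2}\frac{t^{m_iL}-1}{t^L-1}.
\]
As $d$ is odd and $4$ divides $L$, it does not vanish at $-1$ or
$\pm\sqrt{-1}$. By the Thom--Sebastiani theorem, $1$ is not an eigenvalue of
the monodromy of $F_0$. By the Wang sequence this means that the link is a
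rational homology sphere.
\end{proof}

Let $\kp$ be the affine space of polynomials
\[
z^4+p_2(x,y)z^2+p_1(x,y)z+p_0(x,y),\qquad \deg p_j\le D .
\]
We take $D\ge d+M$ so large that $(\kp,F_0)$ is a versal unfolding of $F_0$,
and form $S(F_0)$ inside $\kp$. Give $x,y,z$ the weights $4,4,d$. Let
$\kw\subset\kp$ be the subspace of polynomials of weighted order at least
$4d$, and let
\[
S_0=\{F\in(\kw,F_0):\ \mu(F,0)=\mu(F_0)\}.
\]
Our first aim is to show that nothing is lost by passing to $\kw$.

We write $\kj(cF)$ for the multiplier ideal, consisting of the germs $h$ for
which $|h|^2|F|^{-2c}$ is locally integrable, and $A(v)$ for the log
discrepancy of a divisorial valuation $v$. So $h\in\kj(cF)$ implies
$v(h)+A(v)>c\,v(F)$. We need the following known results.
\begin{enumerate}
\item[(A)] The log canonical threshold is constant in a family of isolated
hypersurface singularities with constant Milnor number. See Varchenko
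\cite{var1}, together with \cite{kollar}, Theorem 9.5.
\item[(B)] For $c<1$, the multiplier ideal of an ideal equals that of a
general linear combination of its generators. See \cite{laz}, Section 9.2.
\item[(C)] Let ${\bf F}(x,y,z,t)=F_t(x,y,z)$ be a one--parameter family. Every
element of $\kj(cF_0)$ extends to an element of $\kj(c{\bf F})$. For small
$t\ne0$, the ideal $\kj(c{\bf F})$ restricts to $\kj(cF_t)$ for all $c$. See
\cite{laz}, Section 9.5.
\item[(D)] If $v$ is centred at a point with local coordinates $x_1,x_2,x_3$,
then $A(v)\ge\sum v(x_i)$. Equality implies that $v$ is monomial in these
coordinates. See \cite{jm}, Section 5.
\end{enumerate}

\begin{Proposition}\label{weights}
Translation in $x$ and $y$ gives an isomorphism
$(\C^2,0)\times S_0\cong S(F_0)$.
\end{Proposition}

\begin{proof}
Put
\[
c_1=\tfrac14+\tfrac2d,\qquad c_x=c_y=c_1+\tfrac1d,\qquad c_z=c_1+\tfrac14 .
\]
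These numbers are smaller than $1$. We claim that $h\in\kj(cF_0)$ for
$h\in\{1,x,y,z\}$ and $c<c_h$. Up to rescaling $z$, the function $F_0$ is a
general linear combination of $z^4$ and $f$. By (B) we may therefore replace
$|F_0|$ by $|z|^4+|f|$, and for $c=c'+c''$ we have
$(|z|^4+|f|)^{c}\ge|z|^{4c'}|f|^{c''}$. Now $|z|^{2e-8c'}$ is integrable for
$c'<(e+1)/4$. For $h\in\{1,x,y\}$ the density $|h|^2|f|^{-2c''}$ is bounded on
the blowing-up, locally and up to a constant, by
\[
|x|^{2(1+\ord h-dc'')}\,|\vfi_0(u)+x^M|^{-2c''}.
\]
If $c''<(2+\ord h)/d$, the first factor is integrable. Moreover $c''<1/3$, and
all $m_i\le3$, so by H\"older's inequality the local integrals of the second
factor over $u$ are bounded uniformly in $x$. This proves the claim. The
monomial valuation with weights $4,4,d$ shows that the log canonical threshold
of $F_0$ is at most $c_1$. So it equals $c_1$.

The translation map $\C^2\times\kw\lra\kp$ is an immersion at $(0,F_0)$,
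because the parts of degree $d-1$ of $f_x$ and $f_y$ are linearly independent.
We show that its image contains $S(F_0)$. By the curve selection lemma it is
enough to consider an arc $F_t$ in $S(F_0)$, and small $t\ne0$. Let $Q$ be the
singular point of $F_t$. By (A) there is a divisorial valuation $v$ which,
suitably scaled, satisfies
\[
v(F_t)=4d,\qquad A(v)=4dc_1=d+8 .
\]
It is centred at $Q$, as $c_1<1$ and the singularity is isolated.

The ideal $\kj(c{\bf F})$ does not depend on $c$, for $c$ slightly smaller than
$c_h$. Hence by (C) the functions $h=x,y,z$ have deformations $h_t$ that lie
in $\kj(cF_t)$ for all $c<c_h$. It follows that
\[
v(x_t)\ge4,\qquad v(y_t)\ge4,\qquad v(z_t)\ge d .
\]
In particular $x_t,y_t,z_t$ are coordinates centred at $Q$, and $v\ge4$ on the
maximal ideal. Translate in $x$ and $y$ so that $Q$ lies on the $z$--axis. Up
to a unit, $z_t$ is of the form $z'=z-\psi(x,y)$. By (D), $v$ is the monomial
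valuation with weights $4,4,d$ in $x,y,z'$. The coefficient of $z'^3$ in $F_t$
is $4\psi$, so $v(\psi)\ge d$. Therefore $Q$ is the origin and $v(z)\ge d$.
By (D) again, $v$ is monomial in $x,y,z$. So the translate of $F_t$ lies in
$\kw$.

Finally, an element of $\kw$ near $F_0$ is singular at the origin, and the
Milnor numbers of its critical points near the origin add up to $\mu(F_0)$.
So it lies in $S(F_0)$ if and only if it lies in $S_0$.
\end{proof}

For $F\in\kw$ we put
\[
G(\tau)=G(\tau;u,w)=\tau^{-4d}F(\tau^4,\tau^4u,\tau^dw).
\]
As $d=4k+1$, this has the form
\begin{equation}\label{G}
G(\tau)=w^4+\vfi(u)+\sum_{\nu=j+4l>0}\tau^\nu w^jP_\nu(u),
\qquad \deg P_\nu\le d-jk+l,
\end{equation}
where $j\in\{0,1,2\}$, $l\ge0$ and $\deg\vfi\le d$. The coefficients of $\vfi$
and of the $P_\nu$ are coordinates on $\kw$. For $\nu\le4M$ the bound $D$
imposes no further restriction on $P_\nu$. For $F_0$ we get
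$G=g_0+\tau^{4M}$, with $g_0=w^4+\vfi_0(u)$.

Let $m_i\ge2$. At $(\bar u_i,0)$ the function $g_0=w^4+s^{m_i}$ has a simple
singularity, of type $A_3$ or $E_6$, with Milnor number $\mu_i=3(m_i-1)$. Let
$B_i$ be the base space of its miniversal unfolding
\[
w^4+s^{m_i}+\sum_{e=0}^{m_i-2}\sum_{j=0}^2\lambda_{ej}s^ew^j ,
\]
and let $\delta_i:B_i\lra\C$ be the product of the critical values. We use two
classical properties of simple singularities, see \cite{arnold} and
\cite{loo}.
\begin{enumerate}
\item[(E)] $B_i$ is the quotient ${\mathfrak h}/W$ by the corresponding Weyl
group. On $\mathfrak h$ the function $\lambda_{ej}$ is homogeneous of degree
$h_i(1-e/m_i-j/4)$, where $h_i$ is the Coxeter number, and $\delta_i$ is up to
a constant the product of all roots.
\item[(F)] The Lyashko--Looijenga map $LL$, which sends a point of $B_i$ to
its unordered tuple of critical values, is finite.
\end{enumerate}
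The space $\kg$ of polynomials $w^4+q_2(u)w^2+q_1(u)w+q_0(u)$ with
$\deg q_j\le D$ is a versal unfolding of this germ. So it is induced by a
submersion
\[
\Lambda_i:(\kg,g_0)\lra(B_i,0),
\]
which we choose to be compatible with the addition of constants. For $F$ near
$F_0$ and $\tau$ in a fixed small closed disc, we get a curve
$\lambda^i(\tau)=\Lambda_i(G(\tau))$ in $B_i$.

\begin{Proposition}\label{crit}
A polynomial $F\in\kw$ near $F_0$ lies in $S_0$ if and only if
\[
\ord_\tau\lambda^i_{ej}(\tau)\ge4M\Bigl(1-\frac e{m_i}-\frac j4\Bigr)
\]
for all $i$ with $m_i\ge2$ and all $e,j$.
\end{Proposition}

\begin{proof}
The restriction of $F$ to $x=0$ is semi-quasi-homogeneous with Milnor number
$3(d-1)$. By the formula of L\^e and Teissier, \cite{tei}, II.1.2,
\[
\mu(F)+3(d-1)=\dim_\C\C\{x,y,z\}/(F,F_y,F_z).
\]
The ring $\C\{x,y,z\}/(F_y,F_z)$ is free of rank $3(d-1)$ over $\C\{x\}$. So
the right hand side is the order in $x$ of the determinant of multiplication
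by $F$. This determinant is the product of the values of $F(x,\cdot,\cdot)$ at
its $3(d-1)$ critical points near the origin. For $x=\tau^4$ these points
correspond to the critical points of $G(\tau)$ near the $3(d-1)$ critical
points of $g_0$, and the values differ by the factor $x^d$. The only critical
points of $g_0$ with value zero are the $(\bar u_i,0)$ with $m_i\ge2$. Hence
\[
\mu(F)=3(d-1)^2+\tfrac14\sum_{m_i\ge2}\ord_\tau\delta_i(\lambda^i(\tau)).
\]
For $F_0$ we have $\delta_i(\lambda^i(\tau))=\tau^{4M\mu_i}$. By Rouch\'e's
theorem, for $F$ near $F_0$ this function still has $4M\mu_i$ zeros in the
disc. So $F$ lies in $S_0$ if and only if, for each $i$, all these zeros are
at $\tau=0$. This follows from the stated inequalities, as $\delta_i$ is
quasi-homogeneous.

Conversely, suppose that all the zeros are at $\tau=0$. Put $\tau=\eta^n$ with
$n=|W|$. The map ${\mathfrak h}\lra B_i$ is finite, and unramified where
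$\delta_i\ne0$, so $\lambda^i$ lifts to a holomorphic curve $\xi(\eta)$ in
$\mathfrak h$. For a root $\alpha$, the function $\alpha(\xi(\eta))$ vanishes
only at $\eta=0$. Its order is therefore its winding number along the boundary
of the disc. In the complement of $\delta_i=0$, the boundary loop of
$\lambda^i$ is homotopic to the one for $F_0$. The lifts of the latter are of
the form $\eta^{4Mn/h_i}\xi_0$ with $\xi_0$ constant. So every
$\alpha(\xi(\eta))$ has order $4Mn/h_i$, and so has $\xi(\eta)$. The
inequalities now follow from (E).
\end{proof}

\section{Computation of the Equations}

We expand the conditions of Proposition \ref{crit} in powers of $\tau$. Write
$\Lambda=(\Lambda_i)$. Let $\sigma$ be the substitution
$w\mapsto\sqrt{-1}\,w$, which acts on $\kg$ and on the $B_i$.

\begin{Lemma}\label{equi}
The map $\Lambda$ commutes with $\sigma$.
\end{Lemma}

\begin{proof}
The maps $\Lambda_i$ and $\sigma^{-1}\Lambda_i\sigma$ have the same
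composition with $LL$. By (F), the second is constant on the fibres of the
submersion $\Lambda_i$. So it equals $\gamma\Lambda_i$, for a germ $\gamma$
with $LL\circ\gamma=LL$. The differential of $\Lambda_i$ at $g_0$ is reduction
modulo the Jacobian ideal, which commutes with $\sigma$. Hence $\gamma$ is
tangent to the identity. By (F) it has finite order, so it is the identity.
\end{proof}

The condition for $\tau^0$ is $\Lambda(w^4+\vfi)=0$. It says that $\vfi$ has a
root of multiplicity $m_i$ near each $\bar u_i$. So $\vfi$ lies in the smooth
germ $\Phi$ of polynomials
\[
\vfi=c\prod_{i=1}^r(u-u_i)^{m_i},
\]
with coordinates $c,u_1,\ldots,u_r$. We assume this from now on, and put
\[
\pi=\prod_{i=1}^r(u-u_i),\qquad
R=\C[u]/(\vfi/\pi)=\bigoplus_i\C[u]/(u-u_i)^{m_i-1}.
\]
The ring $R$ has dimension $d-r$. The sum of the Milnor algebras of
$g=w^4+\vfi$ at the points $(u_i,0)$ is $R\oplus Rw\oplus Rw^2$. The
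differential of $\Lambda$ at $g$ identifies this space with $\bigoplus B_i$,
compatibly with $\sigma$. All of this depends holomorphically on
$\vfi\in\Phi$.

We give the coefficients of $P_\nu$ the {\em weight} $\nu$. By (\ref{G}) we
have $G(\sqrt{-1}\,\tau)=\sigma G(\tau)$. So by Lemma \ref{equi}, the
coefficient of $\tau^\nu$ in $\Lambda(G(\tau))$ is zero if $\nu\equiv3$ modulo
$4$. For $\nu=j+4l$ with $j\le2$ it is $w^jE_\nu$, with $E_\nu\in R$. The
Taylor expansion of $\Lambda$ at $g$ gives
\begin{equation}\label{E}
E_\nu=[P_\nu]+\bigl(\text{a polynomial of weight $\nu$ in the coefficients of }
P_1,\ldots,P_{\nu-1}\bigr).
\end{equation}
Proposition \ref{crit} asks for the vanishing of certain linear coordinates of
the $E_\nu$ with $\nu<4M$. We have $1-e/m_i-j/4\ge1/6$ and $M\ge6N$, so for
$\nu<4N$ it asks for $E_\nu=0$.

We first look at the linear term of (\ref{E}). For $n\ge0$ define a linear
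form on $R$ by
\[
\res_n[P]=\sum_{i}\operatorname{Res}_{u_i}\frac{u^n\pi P}{\vfi}\,du .
\]

\begin{Lemma}\label{lin}
The map $P_\nu\mapsto[P_\nu]\in R$ is surjective, unless $\nu=2+4l$ with
$l<N$. In that case it is injective, and its image is the common kernel of
$\res_0,\ldots,\res_{N-l-1}$.
\end{Lemma}

\begin{proof}
The polynomials of degree less than $d-r$ map isomorphically onto $R$. So the
map is surjective if $d-jk+l\ge d-r-1$, that is, if $l\ge jk-r-1$. This always
holds for $j=0,1$, and for $j=2$ it says $l\ge N$. For $j=2$ and $l<N$ the map
is injective, with an image of codimension $N-l$. The rational function
$u^n\pi P_\nu/\vfi$ has degree at most $n+l-N-1$. For $n<N-l$ this is at most
$-2$, so the sum of its residues is zero. The forms
$\res_0,\ldots,\res_{N-1}$ are independent, because the residue pairing on $R$
is perfect and $N\le d-r$.
\end{proof}

Next we compute the quadratic term. For a polynomial $a(u)$, the tangent
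vector $X_a=w\,a\,\vfi/\pi$ lies in the kernel of the differential of
$\Lambda$ at $g$. By Lemma \ref{equi}, the second differential has the form
$d^2\Lambda(X_a,X_{a'})=w^2H(a,a')$ with $H(a,a')\in R$. We put
\[
\kappa_i=\Bigl(\frac1{m_i}-\frac13\Bigr)\frac1{\pi'(u_i)} .
\]
Note that $\kappa_i\ne0$ precisely for $i\le\rho$.

\begin{Lemma}\label{quad}
If $\deg a+\deg a'+n\le r-2$, then
\[
\res_nH(a,a')=\sum_{i=1}^{\rho}\kappa_i\,a(u_i)\,a'(u_i)\,u_i^n .
\]
\end{Lemma}

\begin{proof}
Near $u_i$ we can write $a\vfi/\pi=\chi\,\vfi'$, where $\chi$ is holomorphic
and
\[
\chi(u_i)=\frac{a(u_i)}{m_i\pi'(u_i)} .
\]
The substitution $u\mapsto u-\eps w\chi(u)$ transforms $g+\eps X_a$ into
\[
g-\eps^2w^2\bigl(\tfrac12\chi^2\vfi''+\chi\chi'\vfi'\bigr)+O(\eps^3).
\]
Suppose that two families $g+\eps^2Y+\cdots$ and $g+\eps^2Z+\cdots$ differ by
a family of coordinate changes that is the identity for $\eps=0$. Such a
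family acts as $1+\eps\theta_1+\eps^2(\frac12\theta_1^2+\theta_2)+\cdots$,
with vector fields $\theta_1,\theta_2$. We get $\theta_1(g)=0$, and then
$Y-Z=\pm\theta_2(g)$ lies in the Jacobian ideal. We apply this to the family
above and to the family induced by $\Lambda_i(g+\eps X_a)$. It follows that
the component of $H(a,a)$ at $u_i$ is the class of $-\chi^2\vfi''$.

The leading term of $\vfi''/\vfi$ at $u_i$ is $m_i(m_i-1)(u-u_i)^{-2}$. Taking
residues and polarizing we find
\[
\res_nH(a,a')=\sum_{i=1}^r\Bigl(\frac1{m_i}-1\Bigr)
\frac{a(u_i)a'(u_i)u_i^n}{\pi'(u_i)} ,
\]
where the simple roots contribute zero. By the assumption on the degrees, the
residues of $aa'u^n/\pi$ add up to zero. Adding $2/3$ times their sum gives
the result.
\end{proof}

We can now eliminate all but $N(N+1)/2$ of the equations.

\begin{Proposition}\label{eqs}
There is a smooth germ $T$ with $S_0\subset T\subset\kw$ having the following
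properties.
\begin{enumerate}
\item Coordinates on $T$ are those of $\Phi$, together with coordinates of
positive weight. The weights less than $4N$ that occur are congruent to $0$ or
$1$ modulo $4$, and the coordinates of these weights vanish at $F_0$.
\item For $l<N$ the coordinates of weight $1+4l$ are the coefficients of a
polynomial $a_l(u)$ of degree at most $\rho+1+l$. Among them one may take
\[
b_{i,l}=\sqrt{\kappa_i}\,a_l(u_i),\qquad i=1,\ldots,\rho .
\]
\item $S_0$ is the zero set in $T$ of functions $O_{l,n}$, where $l,n\ge0$ and
$l+n<N$. The function $O_{l,n}$ is a polynomial of weight $2+4l$, with
coefficients holomorphic on $\Phi$, and
\begin{align*}
O_{0,n}&=\tfrac12\sum_{i=1}^\rho b_{i,0}^2\,u_i^n,\\
O_{l,n}&=\sum_{i=1}^\rho b_{i,0}\,b_{i,l}\,u_i^n
+\bigl(\text{terms in the coordinates of weight}\le4l\bigr)\quad(l\ge1).
\end{align*}
\end{enumerate}
\end{Proposition}

\begin{proof}
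We treat the equations in order of increasing $\nu$. Suppose that $\nu$ is not
of the form $2+4l$ with $l<N$. By (\ref{E}) and Lemma \ref{lin}, the equations
of weight $\nu$ express some linear coordinates of $P_\nu$ as polynomials in
coordinates of lower weight. The other linear coordinates of $P_\nu$ remain
free. For $\nu=1+4l$ with $l<N$ we do this by division with remainder:
\[
P_\nu=a_l\,\vfi/\pi+(\text{a polynomial of degree less than }d-r).
\]
The remainder is determined by $E_\nu=0$. The quotient $a_l$ is free, of
degree at most $r-k+l=\rho+1+l$. In particular $P_1=a_0\vfi/\pi$.

Now let $\nu=2+4l$ with $l<N$. We split $R$ into the image of
$P_\nu\mapsto[P_\nu]$ and a complement. The first component of $E_\nu=0$
determines all of $P_\nu$. By Lemma \ref{lin}, the second amounts to the
vanishing of
\[
O_{l,n}=\res_nE_{2+4l},\qquad n<N-l,
\]
and these functions do not involve $P_\nu$. Let $T$ be defined by
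$\vfi\in\Phi$ and by all the equations that we have solved. This gives the
first two statements.

We have $E_2=[P_2]+\frac12H(a_0,a_0)$. For $l\ge1$, the only nonlinear term of
$E_{2+4l}$ containing $P_{1+4l}$ comes from $d^2\Lambda(wP_1,wP_{1+4l})$, for
reasons of weight. So $a_l$ enters $O_{l,n}$ only through
$\res_nH(a_0,a_l)$. Lemma \ref{quad} applies, since for $n<N-l$ we have
\[
\deg a_0+\deg a_l+n\le2(r-k)+N-1=r-2 .
\]
This gives the third statement.
\end{proof}

\section{The Components of the Equisingular Stratum}

\begin{proof}[Proof of Theorem \ref{main}]
The statement about the link is Lemma \ref{link}. By Proposition
\ref{weights} we may replace $S(F_0)$ by $S_0$. For $N=1$, Proposition
\ref{eqs} gives the single equation $\sum_{i=1}^\rho b_{i,0}^2=0$. This proves
the first part.

Now let $\rho=N+1$. The $N$ equations $O_{0,n}=0$ form a Vandermonde system in
the $N+1$ unknowns $b_{i,0}^2$. They say that these unknowns are proportional
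to the numbers
\[
\prod_{j\le\rho,\ j\ne i}(u_i-u_j)^{-1}.
\]
So their zero set is the union of the $2^N$ smooth germs
\[
T_\epsilon=\{b_{i,0}=\epsilon_i\,\omega_i\,b_{1,0}\ \text{ for }
i=2,\ldots,N+1\},\qquad\epsilon_i=\pm1,
\]
where the $\omega_i$ are units on $\Phi$. Two of these meet only where
$b_{1,0}=0$.

Consider a point of $S_0$ with $b_{1,0}\ne0$. There all $b_{i,0}$ are nonzero.
The matrix of partial derivatives of the $O_{l,n}$ with respect to the
$b_{i,l'}$ is block triangular, and its diagonal blocks
$(b_{i,0}u_i^n)_{n<N-l,\,i\le\rho}$ have rank $N-l$. So at such a point $S_0$
is smooth, of codimension $N(N+1)/2$ in $T$.

Every $T_\epsilon$ contains such points arbitrarily close to $F_0$. Indeed,
take $\vfi=\vfi_0$ and a nonzero vector $(b_{i,0})$ satisfying the equations
of $T_\epsilon$. For $l=1,\ldots,N-1$ in turn, solve the linear equations
$O_{l,n}=0$ for the $b_{i,l}$. Then multiply each coordinate of weight
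$\nu<4N$ by $t^\nu$ with $t\ne0$ small, and give the coordinates of higher
weight the values they have at $F_0$. As the $O_{l,n}$ are weighted
homogeneous, this is a point of $S_0$.

Each irreducible component of $S_0$ lies in some $T_\epsilon$. It follows that
every $T_\epsilon$ contains a component of codimension $N(N+1)/2$ on which
$b_{1,0}$ does not vanish identically. These $2^N$ components are distinct.

Finally let $N\ge5$, and consider the subspace $a_0=0$ of $T$. It has
codimension $\rho+2=N+3$. The coordinates of positive weight at most $6$ have
weight $1$, $4$ or $5$. So every monomial of weight $2$ or $6$ contains a
coefficient of $a_0$, and the $O_{0,n}$ and $O_{1,n}$ vanish on this subspace.
These are $2N-1$ of the equations. Hence $S_0\cap\{a_0=0\}$ has codimension at
most
\[
\tfrac12N(N+1)-(2N-1)+(N+3)=\tfrac12N(N+1)-(N-4)
\]
in $T$. This proves the second part.
\end{proof}

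\begin{example}
For $N=1$, $\rho=2$ and $M=7$ we get the singularity of the introduction,
\[
F_0=z^4+y^2(y-2x)(y^6-x^6)^3+x^{28},
\]
with $\mu=1473$. Here $\pi=u(u-2)(u^6-1)$, so $\kappa_1=1/12$ and
$\kappa_2=1/189$. For every cubic form $a(x,y)$, the first order deformation
\[
F_0+\eps\,z\,y\,(y^6-x^6)^2\,a(x,y)
\]
satisfies all the linear conditions (\ref{E}). It is tangent to a
one--parameter family with constant Milnor number if and only if
\[
63\,a(1,0)^2+4\,a(1,2)^2=0 .
\]
The two linear factors belong to the two components of the stratum.
\end{example}

\begin{remark}
Let $N\ge5$ and $\rho=N+1$. Take general points $F'$ and $F''$ on two
components of $S(F_0)$ whose dimensions differ by at least $N-4$. By openness
of versality, $S(F')$ and $S(F'')$ are smooth, and their codimensions differ
by at least $N-4$. So this codimension is not given by any invariant that is
constant in $\mu$--constant families. According to the recent preprint
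\cite{openai}, such families of surfaces in $\C^3$ are topologically trivial,
so that $F'$ and $F''$ have the same topological type. Thus the formula of
Wall, Mattei and de Jong has no counterpart for surfaces with rational
homology sphere link, even if one assumes the stratum to be smooth.
\end{remark}

\begin{remark}
The stratum of $z^2+f(x,y)$ is that of $f$, so it is smooth by Wahl's theorem.
Our examples have multiplicity four, and we do not settle the case of
multiplicity three. We also leave open the case in which the link is an
integral homology sphere.
\end{remark}

\end{document}
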